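# Reaction-diffusion processes for high-energy QCD: a classification for arbitrary vertices and transverse structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the reaction-diffusion processes that have projectile-target symmetry and whose scattering amplitude grows with rapidity. We allow any finite set of transverse cells, infinitely many reactions of arbitrary order, and any positive definite Born amplitude with non-negative entries. The dilute cascade is assumed to be irreducible and to branch. Only hopping, $i\to i+j$ and $i+j\to j$ survive, and we determine all admissible rates. If the Born amplitude connects the cells, as two-gluon exchange does, the total particle number is exactly the zero-dimensional reversible process $A\leftrightarrow 2A$. The uniqueness of this process, previously inferred from a numerical comparison of three zero-dimensional models, thus becomes a theorem that also covers transverse dimensions.

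## 1. Introduction

Munier and Peschanski [1] showed that the Balitsky-Kovchegov (BK) equation can be analysed as a reaction-diffusion front. It was then proposed that Pomeron loops play the role of the particle-number fluctuations of such a system [2,3]. This raises the question of which reactions the system should contain. One constraint is that the evolution must look the same from the projectile and from the target, a property known as self-duality [4,5].

In zero transverse dimensions, Bondarenko et al. [6] showed that Reggeon Field Theory (RFT) with a tuned quartic vertex is equivalent to the reversible process (RP) $A\leftrightarrow2A$, and they obtained its asymptotic amplitude. Armesto, Bondarenko, Milhano and Quiroga [7] compared RFT, directed percolation (DP) and RP numerically in the Hamiltonian formalism of [8]. All three models are self-dual, but only RP gave an amplitude increasing with rapidity. That study was restricted to vertices of at most fourth order and had no transverse structure.

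Beyond this setting, the closest result we know is due to Iancu, Soyez and Triantafyllopoulos [9]. They showed that the QCD equations with Pomeron loops cannot be reproduced by dipole splitting and $2\to1$ merging, because the required merging vertex has no definite sign. This concerns one given hierarchy and leaves open what other reactions could achieve. In probability theory, dualities of particular families of branching and coalescing systems were established in [10,11]. Another line of work [12–14] obtains self-dual models from saturating emission rates and a different scattering rule. Those models are not reaction processes in the sense of [7,8].

The central result of this paper is a complete list of the self-dual reaction processes with an irreducible branching cascade and a growing amplitude (Theorem 2). No bound on the vertices and no locality or translation invariance are assumed. For a connected Born amplitude, the list reduces to RP with passive transverse labels (Theorem 3).

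Section 2 sets up the problem. Section 3 contains the method and the results, and Section 4 the conclusions.

## 2. Formalism

We first define the processes and their amplitude. We then state the physical conditions and draw a first consequence from the classical equations.

### 2.1 Basic setup

Let $\Lambda$ be a finite set of cells, which may label positions, dipole sizes or both. Zero transverse dimensions means $|\Lambda|=1$. A state is a vector $n\in\mathbb N^\Lambda$. We write $|n|=\sum_i n_i$ and $z^n=\prod_i z_i^{n_i}$. The unit vectors are $e_i$, the vector of ones is $\mathbf 1$, and inequalities between vectors are componentwise.

A reaction $k\to m$, with $k\ne m$ in $\mathbb N^\Lambda$, has a rate constant $w_{km}\ge0$. In the state $n\ge k$ it occurs at rate $w_{km}\prod_i n_i!/(n_i-k_i)!$. Infinitely many reactions are allowed, provided that
$$\sum_{k,m} w_{km}\,\rho^{|k|+|m|}<\infty\quad\text{for all }\rho>0 .$$

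A projectile with eikonal couplings is a product Poisson state of mean $p$. A target scatters a particle in cell $i$ with amplitude $q_i\in[0,1]$. The amplitude at rapidity $y$ is
$$F(y;p,q)=1-\mathbb E_p\big[(1-q)^{n(y)}\big],\tag{2.1}$$
where the bracket is set to zero if the process has exploded. The Hamiltonian is the entire function
$$H(p,q)=\sum_{k,m}w_{km}\,p^k\big[(1-q)^k-(1-q)^m\big].\tag{2.2}$$
For one cell this is the Hamiltonian of [7]. The total jump rate has finite Poisson average, so we may differentiate (2.1) under the average at $y=0$:
$$\partial_yF(0;p,q)=e^{-p\cdot q}H(p,q).\tag{2.3}$$

A target of density $p'$ produces $q=\tau p'$, where $\tau_{ij}$ is the Born amplitude between cells $i$ and $j$. Throughout, $\tau$ is symmetric and positive definite, with non-negative entries. Two-gluon exchange has these properties, as shown in Section 3.2(e).

We write $i\sim j$ if $\tau_{ij}>0$, and call the connected components of this relation *blocks*. We also set
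$$c=\tau^{-1}\mathbf 1,\qquad C=\operatorname{diag}(c).$$
Thus $c$ is the density of a black target. Its positivity is not assumed.

### 2.2 Choice of conditions

**(S) Self-duality.** $H(p,\tau p')=H(p',\tau p)$ for all $p,p'$.

By (2.3) and analyticity, (S) holds whenever $F(y;p,\tau p')$ is symmetric in $p$ and $p'$. For one cell it is the symmetry (2.5) of [7].

**(B) Branching.** Draw an arrow from $i$ to $j$ if $w_{e_i,m}>0$ for some $m$ with $m_j\geq1$. This graph is strongly connected, and $w_{e_i,m}>0$ for some $i$ and some $|m|\ge2$.

**(G) Growth.** There is a projectile $g>0$ such that $\partial_yF(0;g,q)\ge0$ for all $q\in[0,1]^\Lambda$.

Condition (G) is the criterion of [7], required only at the start of the evolution.

Setting $p=0$ in (S) gives $H(0,q)=0$, so no reaction starts from the vacuum. It follows that $H(g,\mathbf 1)=-\sum_kw_{k0}g^k$. Hence (S) and (G) imply
$$w_{k0}=w_{0m}=0\quad\text{for all }k,m.\tag{2.4}$$

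### 2.3 Classical solutions

The mean-field equation for the density is $\dot p=V(p)$, and the fan (BK) equation is $\dot q=U(q)$, where
$$V(p)=\sum_{k,m} w_{km}\,p^k(m-k),\qquad U_i(q)=\sum_mw_{e_i,m}\big[1-q_i-(1-q)^m\big].$$
Differentiating (S) at $p'=0$ gives
$$\tau V(p)=U(\tau p).\tag{2.5}$$

**Lemma 1.** *Conditions (S), (B) and (2.4) imply $c>0$.*

*Proof.* Take $p(0)>0$ small and solve $\dot q=U(q)$ with $q(0)=\tau p(0)$. Then $z=\mathbf 1-q$ obeys
$$\dot z_i=\sum_mw_{e_i,m}(z^m-z_i)$$
and starts in a cube $[0,\vartheta]^\Lambda$ with $0<\vartheta<1$. This cube is invariant, because every $|m|\geq1$. On it we have $z^m\le\vartheta^{|m|-1}\,m\cdot z/|m|$, so $\dot z\le Az$ with
$$A_{ij}=\sum_mw_{e_i,m}\big(\vartheta^{|m|-1}m_j/|m|-\delta_{ij}\big).$$
The off-diagonal entries of $A$ are non-negative. By (B), $A$ is irreducible, its row sums are non-positive, and at least one is negative. Therefore $z\to0$.

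By (2.5), $p=\tau^{-1}q$ solves $\dot p=V(p)$. This flow preserves $p\ge0$, since $V_j\geq0$ on the face $p_j=0$. Its limit $c$ is therefore non-negative, and $V(c)=\tau^{-1}U(\mathbf 1)=0$.

If $c_j=0$, then $V_j(c)$ is a sum of non-negative terms, all of which must vanish. So no arrow leads from a cell with $c_i>0$ to $j$. Since $c\neq0$, strong connectivity gives $c>0$. ∎

## 3. Results

We begin with the method, which has three steps. A sum rule removes all vertices above fourth order. A rigidity lemma for stochastic matrices is then proved, and applied to remove most binary reactions. The classification follows in Section 3.2.

### 3.1 Method

**Lemma 2 (no higher vertices).** *If (S) holds and $c>0$, every reaction has $1\le|k|\le2$ and $|m|\le2$. Transitions to the vacuum are allowed here.*

*Proof.* Since $\tau c=\mathbf 1$, the function $\bar H(s,t)=H(sc,t\mathbf 1)$ is symmetric in $s,t$. It equals $\sum_{K\ne M}f_{KM}\chi_{KM}$, with $K\ge1$ and
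$$f_{KM}=\sum_{|k|=K,\ |m|=M}w_{km}c^k\ge0,\qquad \chi_{KM}=s^K\big[(1-t)^K-(1-t)^M\big].$$
Consider the functional
$$\mathcal A\chi=(\partial_t-\partial_t^2-2\partial_s\partial_t)\chi(1,0)+\partial_s\chi(1,1)$$
and its mirror image
$$\mathcal A'\chi=(\partial_s-\partial_s^2-2\partial_s\partial_t)\chi(0,1)+\partial_t\chi(1,1).$$
They agree on symmetric functions. Direct differentiation gives
$$\mathcal A\chi_{KM}=(M-K)^2-K\delta_{M0},$$
$$\mathcal A'\chi_{KM}=\delta_{K1}+\delta_{M1}+(2\delta_{K2}-\delta_{K1})\delta_{M0}.$$
Subtracting, we obtain the sum rule
$$\sum_{K\ge3}\Big[K(K-1)f_{K0}+K(K-2)(f_{1K}+f_{K1})\Big]+\sum_{\substack{K,M\ge2\\K\ne M}}(M-K)^2f_{KM}=0.\tag{3.1}$$
Every term is non-negative. So the only reactions that change the total number are of the types $1\to0$, $1\to2$, $2\to1$ and $2\to0$.

It remains to exclude $|k|=|m|\ge3$. We now know that the part of $H$ of degree at most two in $p$ has degree at most two in $q$. Condition (S) exchanges the two degrees. Hence the coefficient of $p^k$ is $O(|q|^3)$ whenever $|k|\ge3$. Putting $1-q_i=e^{\xi_i}$, this says that
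$$\sum_mw_{km}\big(e^{(m-k)\cdot\xi}-1\big)=O(|\xi|^3).$$
The second-order term gives $\sum_mw_{km}\big((m-k)\cdot\xi\big)^2=0$ for all $\xi$. Thus $w_{km}=0$. ∎

For the next two lemmas assume $c>0$. We identify functions of a pair $k=e_i+e_j=:\{ij\}$ with symmetric functions $\phi(i,j)$, and use the inner products
$$\langle u,v\rangle=\sum_ic_iu_iv_i,\qquad \langle\phi,\psi\rangle=\sum_{i,j}c_ic_j\,\phi(i,j)\psi(i,j).$$
The matrix $T=\tau C$ is stochastic, self-adjoint and invertible. So is $T_2$, the restriction of $T\otimes T$ to symmetric functions. Let $N_{kl}=k_l$, so that $(Nu)(i,j)=u_i+u_j$. Then $T_2N=NT$.

**Lemma 3 (rigidity).** *Let $\hat R$ and $\hat P$ be stochastic matrices from pairs to cells, satisfying*
$$\hat R\,T+T_2\hat P=NT.\tag{3.2}$$
*Then $\hat R_{kl}=\hat P_{kl}=0$ whenever $k_l=0$.*

In the terminology of [15], both are Volterra quadratic stochastic operators.

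*Proof.* For a row vector $p$ define
$$X_l(p)=\sum_{i,j}p_ip_j\hat R_{\{ij\},l}-p_l\sum_ip_i,\qquad X_l^\circ(p)=\sum_{i,j\ne l}p_ip_j\hat R_{\{ij\},l}.$$
Define $Y$ and $Y^\circ$ from $\hat P$ in the same way. Contracting (3.2) with $p\otimes p$ gives $X(p)T=-Y(\tilde p)$, where $\tilde p=pT$. The Jacobians of $X$ at $p$ and of $-Y$ at $\tilde p$ are thus similar matrices, so
$$\operatorname{div}X(p)+\operatorname{div}Y(\tilde p)=0.\tag{3.3}$$

For $p>0$, expanding $X_l$ in powers of $p_l$ gives
$$p_l\,\partial_lX_l=X_l+(\hat R_{\{ll\},l}-1)p_l^2-X_l^\circ\le X_l-X_l^\circ .$$
The same holds for $Y$. Then (3.3) implies
$$\sum_l\left[\frac{X_l^\circ(p)}{p_l}+\frac{Y^\circ_l(\tilde p)}{\tilde p_l}\right]\le\sum_l\left[\frac{X_l(p)}{p_l}+\frac{Y_l(\tilde p)}{\tilde p_l}\right].\tag{3.4}$$

Now choose $p$ to minimize $\frac12p\cdot\tau p-\sum_i\ln p_i$ over $p>0$. The minimum exists because $\tau$ is positive definite, and it satisfies $(\tau p)_i=1/p_i$. This is the classical symmetric matrix scaling [16]. At this point $\tilde p_l=c_l/p_l$, and therefore
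$$\sum_l\frac{Y_l(\tilde p)}{\tilde p_l}=-\sum_{i,l}X_i(p)\,\tau_{il}\,p_l=-\sum_i\frac{X_i(p)}{p_i}.$$
The right side of (3.4) vanishes. The left side is a combination, with positive coefficients, of the non-negative entries in the statement. They must all vanish. ∎

**Lemma 4 (binary reactions).** *If (S) and (2.4) hold and $c>0$, the only reactions are $i\to j$, $i\to i+j$ and $i+j\to j$.*

*Proof.* By Lemma 2, all reactions are at most binary. Put $\nu_{\{ij\}}=2-\delta_{ij}$. For pairs $k\ne m$ and cells $l$, define
$$G_{km}=\frac{w_{km}}{\nu_k},\qquad R_{kl}=\frac{w_{k,e_l}}{\nu_k},\qquad P_{kl}=\frac{c_l\,w_{e_l,k}}{\nu_kc^k}.$$
Fix the diagonal of $G$ by $G\mathbf 1+R\mathbf 1=0$. Expanding (2.2), we find for some matrix $D$
$$H(Cv,q)=\langle v,Dq\rangle-\langle q\otimes q,Pv\rangle+\langle v\otimes v,(GN+R)q\rangle-\langle v\otimes v,G(q\otimes q)\rangle .$$
Condition (S) reads $H(Cv,Tv')=H(Cv',Tv)$. The vectors $v\otimes v$ span the symmetric functions, so the quartic and cubic terms give
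$$GT_2=T_2G^*,\qquad RT+T_2P=-GNT,\tag{3.5}$$
where $G^*$ is the adjoint of $G$. Applying the second equation to $\mathbf 1$ gives $T_2P\mathbf 1=-G\mathbf 1=-T_2G^*\mathbf 1$. Hence $G^*\mathbf 1+P\mathbf 1=0$.

Both $G$ and $G^*$ therefore have non-negative off-diagonal entries and non-positive row sums. For $\lambda$ large enough that $G+\lambda$ has non-negative entries,
$$(1-G)^{-1}=\sum_{r\ge0}\frac{(G+\lambda)^r}{(1+\lambda)^{r+1}}.$$
This matrix is non-negative. It is positive on the diagonal and wherever $G_{km}>0$. The same holds for $G^*$. Consequently
$$\hat R=(1-G)^{-1}\big(R+\tfrac12N\big),\qquad \hat P=(1-G^*)^{-1}\big(P+\tfrac12N\big)$$
are stochastic matrices.

Adding $NT$ to the second equation in (3.5) gives
$$\big(R+\tfrac12N\big)T+T_2\big(P+\tfrac12N\big)=(1-G)NT .$$
Multiply by $(1-G)^{-1}$ and use the first equation in (3.5). The result is exactly (3.2).

Lemma 3 now applies. If $k_l=0$, every term in the sums defining $\hat R_{kl}$ and $\hat P_{kl}$ vanishes. In particular $R_{kl}=P_{kl}=0$. So a merging leaves one of the two incoming particles, and a splitting retains its parent.

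Finally, suppose $G_{km}>0$ with $m\neq k$. The vanishing of $\hat R_{kl}$ shows that $m$ occupies only cells occupied by $k$. Since also $G^*_{mk}>0$, the vanishing of $\hat P_{ml}$ gives the reverse inclusion. Two pairs occupying the same cells are equal, a contradiction. Thus there are no $2\to2$ reactions. ∎

### 3.2 Classification

**(a) Zero transverse dimensions**

**Theorem 1.** *Let $|\Lambda|=1$ and assume (B). Then (S) holds if and only if the reactions are among*
$$1\to0,\qquad 1\to2,\qquad 2\to1,\qquad 2\to0,$$
*with respective rate constants $\lambda,\mu,\sigma,\kappa$ obeying $\sigma+2\kappa=\tau\mu$. If $\lambda=\kappa=0$, the process is RP. Otherwise $F(y;p,q)\to0$ as $y\to\infty$, for all $p$ and $q$.*

*Proof.* Here $c=1/\tau>0$, so Lemma 2 gives the list. The Hamiltonian is
$$H=(\mu-\lambda)pq-\mu pq^2-(\sigma+2\kappa)p^2q+(\sigma+\kappa)p^2q^2,$$
and (S) reduces to the stated relation.

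The drift of $n$ is $(\mu-\lambda)n-\tau\mu\, n(n-1)$, which tends to $-\infty$ because $\mu>0$. The chain therefore keeps returning to a finite set. If $\lambda+\kappa>0$, the vacuum can be reached from every state, so it is reached almost surely. Then $F\le\mathbb P(n(y)\ne0)\to0$. ∎

The restriction to quartic Hamiltonians in [7] is thus forced by self-duality and the positivity of the rates.

**(b) Arbitrary transverse structure**

**Theorem 2.** *Assume (B). Then (S) and (G) hold if and only if $c>0$ and the process consists of the reactions*
$$i\xrightarrow{\ h_{ij}\ }j\quad(i\ne j),\qquad i\xrightarrow{\ \sigma_{ij}c_j\ }i+j,\qquad i+j\xrightarrow{\ \sigma_{ij}\ }j,\tag{3.6}$$
*with non-negative rates such that*

1. *$\sigma_{ij}$ depends only on the blocks of $i$ and $j$;*
2. *the matrix $h\tau+\sigma$ is symmetric, where $h_{ii}=-\sum_{j\ne i}h_{ij}$.*

*Proof.* Assume (S) and (G). By (2.4) and Lemmas 1 and 4, we have $c>0$ and
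$$H=p\cdot hq+\sum_{i,j}\beta_{ij}\,p_ic_jq_j(1-q_i)-\sum_{i,j}\sigma_{ij}\,p_ip_jq_i(1-q_j),\tag{3.7}$$
with non-negative $\beta$ and $\sigma$ still to be determined.

*Quartic terms.* The matrix $G$ is diagonal, with entries $-s_{ij}$, where $s_{ij}=(\sigma_{ij}+\sigma_{ji})/2$. By (3.5), it commutes with $T_2$. The entry of $T_2$ between $\{ij\}$ and $\{lj\}$ is at least $T_{il}T_{jj}$, which is positive if $i\sim l$. Hence $s_{ij}$ depends only on the blocks of $i$ and $j$. Let $s_I$ be its value when both lie in the block $I$.

*Cubic terms.* Put $\eta=\beta C\tau$. The terms of (S) that are quadratic in $p$ and linear in $p'_l$ give
$$\sum_i\tau_{li}\,p_i(\sigma p)_i=(\tau p)_l(\eta p)_l .\tag{3.8}$$
Equivalently, for all $i,j,l$,
$$\tau_{li}(\sigma_{ij}-\eta_{lj})+\tau_{lj}(\sigma_{ji}-\eta_{li})=0.\tag{3.9}$$
Taking $j=i\in I$ shows that $\eta_{li}=s_I$ whenever $l\sim i$.

Next let $i\sim j$ be distinct cells of $I$. For $l=i$ and for $l=j$, equation (3.9) becomes
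$$(\tau_{li}-\tau_{lj})(\sigma_{ij}-s_I)=0 .$$
Positive definiteness excludes $\tau_{ii}=\tau_{ij}=\tau_{jj}$. Hence $\sigma_{ij}=s_I$ whenever $i\sim j$.

Now let $i\sim l$, and let $j$ be arbitrary. We claim that $\sigma_{ij}=\sigma_{lj}$.

- If $j\sim i$ and $j\sim l$, both sides equal $s_I$.
- Otherwise, exchanging $i$ and $l$ if necessary, we have $\tau_{lj}=0$. Then (3.9) gives $\sigma_{ij}=\eta_{lj}$. The same equation with $i$ replaced by $l$ gives $\sigma_{lj}=\eta_{lj}$.

So $\sigma$ is constant on blocks in its first index. Since $\sigma_{ij}=2s_{ij}-\sigma_{ji}$, the same is true of its second index. This proves condition 1.

The left side of (3.8) is now $(\tau p)_l(\sigma p)_l$, so $\eta=\sigma$. Condition 1 and $\tau c=\mathbf 1$ give $\sigma C\tau=\sigma$. As $C\tau$ is invertible, $\beta=\sigma$.

*Bilinear terms and the converse.* Let $p_I$ and $p'_I$ be the sums of $p$ and $p'$ over the block $I$, and put $t_I=\sum_{i,j\in I}p_i\tau_{ij}p'_j$. With $\beta=\sigma$ and condition 1, equation (3.7) becomes
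$$H(p,\tau p')=p\cdot(h\tau+\sigma)p'+\sum_{I,J}\sigma_{IJ}\,t_I\,(t_J-p_J-p'_J).$$
The last sum is symmetric in $p$ and $p'$. Thus (S) is equivalent to condition 2.

It remains to check (G) for these processes. By (S), $H(c,q)=H(\tau^{-1}q,\mathbf 1)=0$. So the parts of (3.7) linear and quadratic in $p$ cancel at $p=c$, and
$$H(\theta c,q)=\theta(1-\theta)\sum_{i,j}\sigma_{ij}c_ic_j\,q_i(1-q_j).$$
This is non-negative for $0<\theta<1$, which proves (G). ∎

For a diagonal $\tau$, the list includes on-site RP with reversible hopping, whose duality properties are known [10]. The new content of the theorem is that the list is exhaustive.

**(c) Connected Born amplitude: RP**

**Theorem 3.** *Assume (S), (B) and (G), and let $\tau$ have a single block. Put $Z=\sum_ic_i$ and $\bar q=c\cdot q/Z$. Then $\sigma_{ij}$ is a constant $\sigma>0$, and $|n(y)|$ is the zero-dimensional RP with merging constant $\sigma$ and splitting constant $\mu=\sigma Z$. Its amplitude $F_{\rm RP}$ satisfies*
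$$F(y;\theta c,q)=F_{\rm RP}(y;\theta Z,\bar q).\tag{3.10}$$
*For $0<\bar q<1$, this is strictly increasing at all rapidities if $0<\theta<1$. It is constant if $\theta=1$ and strictly decreasing if $\theta>1$.*

*Proof.* Theorem 2 and (B) give $\sigma_{ij}=\sigma>0$. In (3.6), each particle then gives birth at rate $\sigma Z$ and is removed at rate $\sigma(|n|-1)$, whatever its cell. This identifies the process $|n(y)|$.

Each newborn particle is placed independently according to $c/Z$. This law is stationary for the hopping, because the symmetry of $h\tau$ gives
$$c^{\mathsf T}h\tau=c^{\mathsf T}\tau h^{\mathsf T}=(h\mathbf 1)^{\mathsf T}=0 .$$
The cells of the initial Poisson particles are also independent with law $c/Z$. Given the history of births and removals, the cells at rapidity $y$ are therefore independent with this law. This proves (3.10).

The chain $|n(y)|$ is reversible with respect to $\pi_r=e^{-Z}Z^r/r!$. Its law at rapidity $y$ is thus $\pi_r\phi_y(r)$, where
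$$\phi_y(r)=e^{(1-\theta)Z}\;\mathbb E\big[\theta^{|n(y)|}\;\big|\;|n(0)|=r\big].$$
The probability current from $r$ to $r+1$ is $\mu r\pi_r[\phi_y(r)-\phi_y(r+1)]$. The master equation then gives
$$\partial_yF=\mu\bar q\sum_{r\ge1}r\,\pi_r\big[\phi_y(r)-\phi_y(r+1)\big](1-\bar q)^r .$$
Run two copies of the chain from $r$ and $r+1$, independently until they meet and together afterwards. They stay ordered, and with positive probability they have not met by rapidity $y$. Every bracket therefore has the sign of $1-\theta$. ∎

For one cell, RP has a growing amplitude precisely when $g<\mu/\sigma$. The values $g=\mu=1$ and $\sigma\le0.9$ used in [7] lie in this range.

**(d) Transitions to the vacuum: DP**

Any reaction $k\to0$ in a self-dual process makes the amplitude on a black target decrease from the outset. The following statement shows how the decay extends to all targets.

**Proposition 4.** *Suppose that the vacuum is absorbing and can be reached from every state. Suppose also that $F(y;p,\tau p')=F(y;p',\tau p)$ for all $y$ and all small $p,p'>0$. Then $F(y;p,q)\to0$ as $y\to\infty$, for all $p$ and $q$.*

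*Proof.* Every non-empty state is transient, so the process is either absorbed or escapes to infinity. For $q>0$, the amplitude thus tends to the probability $\varsigma(p)$ of never being absorbed, which is independent of $q$. The symmetry gives $\varsigma(p)=\varsigma(p')\le|p'|$. Letting $p'\to0$, we get $\varsigma(p)=0$ for small $p>0$. Such a Poisson law gives positive weight to every state, so absorption is certain from every state. ∎

**(e) The dipole model**

Take a finite set of at least three points in the transverse plane, and let the cells be the unordered pairs $(ab)$. Let $j_{ab}=\delta_a-\delta_b$ be the charge distribution of a dipole. The two-gluon exchange amplitude [5,9] is
$$\tau_{(ab),(a'b')}\propto\big(j_{ab}\cdot\mathcal G\,j_{a'b'}\big)^2 ,$$
where $\mathcal G$ is the two-dimensional Coulomb propagator. We use any regularization that is positive definite on neutral charge distributions, for example the lattice one.

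The entries of $\tau$ are non-negative, and $\tau$ is a Gram matrix of the tensors $j_{ab}\otimes j_{ab}$. These tensors are linearly independent, since only $j_{ab}\otimes j_{ab}$ has a non-zero $(a,b)$ entry. So $\tau$ is positive definite.

The vectors $j_{ab},j_{bx},j_{xa}$ form a triangle in the metric $\mathcal G$, and a triangle has at most one right angle. These three dipoles therefore lie in one block. It follows that $\tau$ has a single block, so Theorem 3 is the case relevant to QCD.

**Corollary 5.** *No reaction process that contains Mueller's splittings [17] $(ab)\to(ax)+(xb)$, $x\ne a,b$, with positive rates satisfies (S) and (G), whatever further reactions it contains.*

*Proof.* These splittings imply (B). They do not retain the parent dipole, so they are not of the form (3.6). ∎

This extends the obstruction of [9], at finite regularization, from $2\to1$ merging to arbitrary sets of additional reactions that preserve growth.

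## 4. Conclusions

We have classified the self-dual reaction-diffusion processes with an irreducible branching cascade and a growing amplitude. In zero transverse dimensions, the sum rule (3.1) leaves four reactions, and the amplitude decays to zero unless the process is RP. With transverse structure, the admissible processes are exactly those of Theorem 2. For a connected Born amplitude, an emitted particle has no memory of its parent's cell, and the total number evolves as the zero-dimensional RP.

Self-duality is essential for this uniqueness. Adding $1\to3$ with rate constant $\mu'$ to RP gives
$$H=pq(1-q)\big[\mu+\mu'(2-q)-\sigma p\big],$$
which satisfies (B) and (G). The numerical conclusion of [7] therefore extends to arbitrary vertices only when the symmetry is imposed.

The results concern finitely many cells, non-negative mass-action rates and the coupling $q=\tau p'$. They do not cover Hamiltonians with negative rates, such as RFT with only cubic vertices, or the saturating models of [12–14]. When $\tau$ has several blocks, growth has been shown only at $y=0$. Within this framework, a description of Pomeron loops that is self-dual, has a growing amplitude and keeps the transverse dynamics of the dipole cascade does not exist.
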